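\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{cormain}{Corollary \ref{cor:univ}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ncl}{ncl}

\title[Universal Equivalence of Partially Commutative Groups]{Universal Equivalence of Partially Commutative Groups is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides, given two finite graphs, whether the corresponding partially commutative (right-angled Artin) groups have the same universal theory. The problem is $\Pi^0_1$-complete, although each of these theories is decidable on its own. The same holds for equality of the sets of quasi-identities.

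The proof turns a counter machine into a graph, designed so that the bands in certain van Kampen diagrams have to follow a computation of the machine. As a further consequence, it is undecidable whether a system of commutation equations over a partially commutative group normally generates its radical.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic geometry over a group $G$, in the sense of Baumslag, Myasnikov and Remeslennikov \cite{AG1,AG2}, studies systems of equations through their coordinate groups. When $G$ is equationally Noetherian, these groups have a logical description. In the coefficient-free setting, a finitely generated group is the coordinate group of an algebraic set exactly when it satisfies the quasi-identities of $G$. It is the coordinate group of an irreducible one exactly when it satisfies the universal theory of $G$. Classifying a family of such groups up to universal equivalence therefore means deciding which of them have the same irreducible coordinate groups.

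All non-abelian free groups are universally equivalent. For partially commutative groups the universal theory depends on the graph, and the \emph{universal equivalence problem} asks for an effective way to tell from two graphs whether the theories agree.

Several results point towards a positive solution. Diekert and Muscholl \cite{DM} proved that the universal theory of a partially commutative group is decidable. Casals-Ruiz and Kazachkov \cite{CK} showed that a non-abelian directly indecomposable partially commutative group $\GG$ is a domain, and that it is universally equivalent to $\GG\ast\BZ$. Casals-Ruiz \cite{CR} related the problem to embeddings between partially commutative groups and to the extension graphs of Kim and Koberda \cite{KK1}. She deduced that universal equivalence is decidable if one of the two groups is $2$-dimensional. To our knowledge the general case has remained open. We show that it has a negative solution.

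\begin{thmmain}
There is an algorithm which, given a Turing machine with its input, constructs non-abelian directly indecomposable partially commutative groups $\GG$ and $\HH$ with the following properties.
\begin{enumerate}
\item If the machine does not halt, then $\GG\ast\HH$ is $\GG$-discriminated by $\GG$. In particular, these two groups are universally equivalent.
\item If the machine halts, then some quasi-identity holds in $\GG$ and fails in $\HH$.
\end{enumerate}
\end{thmmain}

\begin{cormain}
The set of pairs of finite graphs that define universally equivalent partially commutative groups is $\Pi^0_1$-complete, and so is not recursive. The same is true of the set of pairs that define groups with the same quasi-identities.
\end{cormain}

One of our tools is the band technique of \cite{CK}. There the bands of a van Kampen diagram convert an equality into a cancellation scheme, which consists of identifications of subwords together with commutation conditions. New solutions are then obtained by substituting consistently in the identified subwords. In \cite{CK} the group is given and the schemes are enumerated. We go in the opposite direction: we prescribe the schemes, and build a group in which no others occur.

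The schemes we prescribe are the closed runs of a \emph{network}. This is a finite device with places that hold group elements, and with moves that are allowed only when certain places are empty. In Section \ref{sec:net} we show that networks simulate counter machines.

The main difficulty is that a place has to be filled by one move and emptied by another. Moves cannot simply be different generators whose images cancel against each other. A discriminating family may raise each commuting factor of the image of each generator to its own power, and this destroys any such cancellation. In Section \ref{sec:real} we therefore represent all moves by words in the \emph{same} letters. These words differ only in the order in which certain pairs of letters act by conjugation, and each of them becomes trivial when any one conjugating letter is deleted. Parts of the graph that ignore the order serve as shared places, and parts that detect it distinguish the moves. Most of the work goes into showing that this creates no unintended cancellation.

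In Section \ref{sec:rig} we attach a rigid graph, which forces every homomorphism preserving finitely many inequations to have the intended form. The domain property then replaces these inequations by a single one. The applications are collected in Section \ref{sec:app}.

Some ingredients have precedents. Homomorphisms that send a generator to a product of commuting generators appear in \cite{KK1,CDK}. Lee and Lee \cite{LL} study their injectivity by lifting paths, and the arms of Section \ref{sec:real} are in that spirit. The first step of Lemma \ref{lem:rigid} is a variant of the argument with thick stars in \cite{KK2}. The plan of first encoding a problem in morphisms of a prescribed shape, and then forcing that shape, was used by Kunc \cite{Kunc} for codings of trace monoids.

\section{Preliminaries}

\subsection{Partially commutative groups}

For a finite simple graph $\Gamma$, the group $\GG(\Gamma)$ is generated by the vertices of $\Gamma$, with one commutation relation for each edge. We call two generators \emph{linked} if they do not commute. Linked pairs are the edges of the \emph{non-commutation graph}, which is connected precisely when the group is directly indecomposable. We write $\st(r)$ for the set of generators not linked to $r$, including $r$ itself, and we put $w^g=g^{-1}wg$.

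For a set $U$ of generators, $\langle U\rangle$ is the partially commutative group of the full subgraph on $U$. Killing the other generators defines the \emph{retraction onto $U$}.

We use the following standard facts, see \cite{EKR,Ser}. A word is geodesic if and only if it has no subword $t^{\pm1}wt^{\mp1}$ in which $t$ commutes with every letter of $w$. Two geodesic words representing the same element differ by interchanges of adjacent commuting letters. Hence the set $\alpha(w)$ of generators in a geodesic for $w$ is well defined, and $w\in\langle U\rangle$ if and only if $\alpha(w)\subseteq U$. If $\alpha(w)$ and $\alpha(w')$ are disjoint, then $w$ and $w'$ commute if and only if no letter of one is linked to a letter of the other.

An element $w$ is a \emph{block} if $\alpha(w)$ spans a connected subgraph of the non-commutation graph. Every $w\ne1$ can be written as $(w_1^{k_1}\cdots w_s^{k_s})^g$ with all $k_i\neq 0$, where the $w_i$ are cyclically reduced blocks that are not proper powers, and the sets $\alpha(w_i)$ are disjoint and mutually unlinked. The cyclic subgroups $\langle w_i^g\rangle$ depend only on $w$. We call them the \emph{factors} of $w$, and we call $\alpha(w_i)$ the \emph{support} of $\langle w_i^g\rangle$.

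\begin{theorem}[Centraliser Theorem, \cite{Ser}; see also \cite{CK}]
In this notation, the centraliser of $w$ is $(\langle w_1\rangle\times\dots\times\langle w_s\rangle\times\BA)^g$. Here $\BA$ is generated by the generators that lie outside $\alpha(w_1\cdots w_s)$ and commute with all of its members.
\end{theorem}

In particular, the centraliser of a non-trivial power of a generator $r$ is $\langle\st(r)\rangle$. We also obtain the following.

\begin{cor}\label{cor:factors}
Two elements commute if and only if every factor of one commutes with every factor of the other. Distinct commuting factors have disjoint and mutually unlinked supports. Hence a set of pairwise commuting factors is no larger than the largest clique of $\Gamma$.
\end{cor}

\subsection{Algebraic geometry over groups}

A group $H$ is \emph{separated} by $G$ if every non-trivial element of $H$ survives under some homomorphism $H\to G$. It is \emph{discriminated} by $G$ if every finite set of non-trivial elements survives under a single homomorphism. When $G\le H$ and the homomorphisms can be taken to be the identity on $G$, we say \emph{$G$-separated} and \emph{$G$-discriminated}. If $G\le H$ and $H$ is discriminated by $G$, then $G$ and $H$ satisfy the same universal sentences.

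A \emph{quasi-identity} is a sentence $\forall X\,(\Sigma(X)=1\to w(X)=1)$, where $\Sigma$ is a finite system. A group is a \emph{domain} if any two non-trivial elements have conjugates that do not commute.

\begin{theorem}[{\cite[Section 4.2]{CK}}]\label{thm:CK}
A non-abelian directly indecomposable partially commutative group $\GG$ is a domain, and $\GG\ast\BZ$ is $\GG$-discriminated by $\GG$.
\end{theorem}

\section{Van Kampen Diagrams and Conjugation}

\subsection{Conjugates of generators}

Let $h$ be a geodesic word and let $z$ be a generator that does not occur in $h$. Consider chains of occurrences in $h$, read from left to right, in which the first term is linked to $z$ and each later term is linked to its predecessor. An occurrence is \emph{visible from $z$} if it belongs to such a chain. Let $h_z$ be the word formed by the visible occurrences.

\begin{lemma}\label{lem:visible}
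We have $z^h=h_z^{-1}zh_z$, and the word on the right is geodesic.
\end{lemma}
\begin{proof}
An invisible occurrence commutes with $z$ and with every visible occurrence to its left. So the invisible occurrences can be moved to the front of $h$, where they do not affect $z^h$. This also shows that $h_z$ is geodesic. Every occurrence in $h_z$ is linked to $z$ or to an earlier occurrence in $h_z$, and so it cannot cancel with an occurrence in $h_z^{-1}$.
\end{proof}

For the rest of this section, suppose that the generators of $\GG$ are partitioned as $X\sqcup U$, where the members of $X$ commute pairwise. Let $X^*$ be the set of elements $z^h$ with $z\in X$ and $h\in\langle U\rangle$.

\begin{lemma}\label{lem:kernel}
The subgroup $\langle X^*\rangle$ is partially commutative on the (possibly infinite) set $X^*$, with defining relations $[z^h,z'^h]=1$ for distinct $z,z'\in X$ and $h\in\langle U\rangle$. In particular, the members of $X^*$ conjugate to a given $z$ form a basis of a free group, and this free group is a retract of $\langle X^*\rangle$.
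\end{lemma}
\begin{proof}
Let $N$ be the group with this presentation. The group $\langle U\rangle$ acts on $N$ by permuting the generators. The defining relations of $\GG$ hold in $N\rtimes\langle U\rangle$, so there are natural homomorphisms between $\GG$ and $N\rtimes\langle U\rangle$ in both directions. They are mutually inverse on generators.
\end{proof}

\subsection{Cancellation in a product of conjugates}

If a word is trivial in a partially commutative group, then the bands of a van Kampen diagram divide its occurrences into mutually inverse pairs. Whenever two pairs interlace, the bands cross, so their labels are distinct generators that commute by a defining relation; see \cite[Section 3]{CK}. We apply this to the presentation in Lemma \ref{lem:kernel}.

\begin{lemma}\label{lem:cut}
Let $z_0\in X$, $h_1,\dots,h_l\in\langle U\rangle$ and $\epsilon_1,\dots,\epsilon_l=\pm1$. Suppose that the word $w_0=(z_0^{h_1})^{\epsilon_1}\cdots(z_0^{h_l})^{\epsilon_l}$ is freely reduced over $X^*$, and that
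\[
\prod_{i=1}^l\Big(\prod_{z\in X}z^{h_i}\Big)^{\epsilon_i}=w_0 .
\]
Fix $z\in X\setminus\{z_0\}$ and put $u_i=(z^{h_1})^{\epsilon_1}\cdots(z^{h_i})^{\epsilon_i}$, with $u_0=1$. Then $u_l=1$. Moreover, the reduced forms of $u_{i-1}$ and $u_i$ involve only conjugates of $z$ that commute with $z_0^{h_i}$.
\end{lemma}
\begin{proof}
The retraction of Lemma \ref{lem:kernel} gives $u_l=1$. Let $w$ be the word on the left, written with the conjugate of $z_0$ first in each bracket, and take a diagram for $ww_0^{-1}$.

Bands labelled by conjugates of $z_0$ do not cross each other. If one of them had both ends in $w$, then an innermost such band would give a cancelling pair in $w_0$. So the band starting at the $i$-th conjugate of $z_0$ in $w$ ends in $w_0^{-1}$.

Bands labelled by conjugates of $z$ have both ends in $w$, and they do not cross each other either. Those with both ends in the first $i-1$ brackets therefore describe free cancellations in $u_{i-1}$. Those with exactly one end there cross the band of $z_0^{h_i}$. This proves the claim for $u_{i-1}$. The claim for $u_i$ follows, because $z^{h_i}$ commutes with $z_0^{h_i}$.
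\end{proof}

\section{Networks and Counter Machines}\label{sec:net}

\begin{defn}
A \emph{network} consists of a finite set $P$ of \emph{places}, a set $\{1,\dots,n\}$ of \emph{moves}, and subsets $K_v\subseteq T_v\subseteq P$ for each move $v$.

Let $B$ be a group, and consider a sequence $(v_1,\beta_1),\dots,(v_l,\beta_l)$ of moves $v_i$ and elements $\beta_i\in B$. The \emph{content} of a place $p$ after $i$ steps is the product, in order, of those $\beta_k$ with $k\le i$ and $p\in K_{v_k}$. A place is \emph{empty} if its content is trivial. The sequence is a \emph{closed run over $B$} if
\begin{enumerate}
\item $l\ge1$, every $\beta_i$ is non-trivial, and consecutive moves are distinct;
\item every place outside $T_{v_i}$ is empty before the $i$-th step;
\item every place is empty after the last step.
\end{enumerate}
\end{defn}

Thus the move $v$ multiplies the contents of the places in $K_v$ by a common element, and it is blocked by any non-empty place outside $T_v$.

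\begin{prop}\label{prop:net}
Given a Turing machine with its input, one can construct a network with the following properties. If the machine halts, there is a closed run over $\BZ$. If it does not halt, there is no closed run over any torsion-free group.
\end{prop}

\begin{proof}
We pass through an iteration on the integers and a machine with two counters.

\emph{Step 1: an iteration.} For positive fractions $f_1,\dots,f_r$, define a partial map $\pi$ on $\BZ$ by $\pi(m)=mf_i$, where $i$ is the least index for which $mf_i$ is an integer. By Conway's theorem \cite{Con}, one can compute such fractions and an integer $m_0>0$ so that the machine halts if and only if the iteration of $\pi$ starting at $m_0$ stops.

Multiply all the $f_i$ by a prime that divides none of their numerators and denominators. This does not affect whether the iteration stops, and afterwards $\pi$ has no positive periodic points.

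Let $Q$ be a common denominator of the $f_i$, and let $0\le\rho<Q$. Either $\pi$ is undefined on the whole class of $\rho$ modulo $Q$, or $\pi(Qt+\rho)=\lambda_\rho t+\mu_\rho$ for all $t$, with integers $\lambda_\rho>0$ and $\mu_\rho$.

\emph{Step 2: two counters.} We define a finite oriented graph $\Theta$. Each edge carries a vector $\delta\in\BZ^2$, and it may \emph{test} a coordinate in which $\delta$ vanishes. The vertices are $q_*$, $q$, and $q_\rho,q'_\rho$ for $0\le\rho<Q$. The edges are as follows.
\[
\begin{array}{llll}
\text{edge}&\delta&\text{tested coordinate}&\\ \hline
q_*\to q&(m_0,0)&\text{none}&\\
q\to q_\rho&(-\rho,0)&2&\\
q_\rho\to q_\rho&(-Q,1)&\text{none}&\\
q_\rho\to q'_\rho&(0,0)&1&\\
q'_\rho\to q'_\rho&(\lambda_\rho,-1)&\text{none}&\text{if $\pi$ is defined at $\rho$}\\
q'_\rho\to q&(\mu_\rho,0)&2&\text{if $\pi$ is defined at $\rho$}\\
q'_\rho\to q'_\rho&(0,0)&\text{none}&\text{otherwise}
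\end{array}
\]
A \emph{configuration} is a pair $(s,c)$, where $s$ is a vertex and $c=(c_1,c_2)\in\BZ^2$. An edge $s\to s'$ joins $(s,c)$ to $(s',c+\delta)$, provided that the tested coordinate of $c$, if there is one, is zero. Let $\mathcal C$ be the component of $(q_*,0,0)$ in the resulting unoriented graph. We claim that $\mathcal C$ is a tree if and only if the machine does not halt.

The loop at $q_\rho$ lifts to disjoint lines, namely the level sets of $c_1+Qc_2$. When $\pi$ is defined at $\rho$, the loop at $q'_\rho$ lifts to the level sets of $c_1+\lambda_\rho c_2$. Each of these lines has one point with $c_2=0$ and at most one point with $c_1=0$, so at most two further edges are attached to it. The lines with two attached edges are exactly those on the routes
\[
(q,Qt+\rho,0),\ (q_\rho,Qt,0),\ (q_\rho,0,t),\ (q'_\rho,0,t),\ (q'_\rho,\lambda_\rho t,0),\ (q,\pi(Qt+\rho),0).
\]
If $\pi$ is undefined at $\rho$, the route ends at $(q'_\rho,0,t)$, which carries a loop. The configurations over $q_*$ are leaves.

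Now consider the graph on $\BZ$ with an edge from $m$ to $\pi(m)$ whenever $\pi(m)$ is defined. By the above, $\mathcal C$ is obtained from the component of $m_0$ by subdividing edges, attaching trees, and attaching a path that ends in a loop at each $m$ where $\pi$ is undefined. If the iteration stops, $\mathcal C$ contains such a loop. If it does not stop, then the orbit of every point of the component merges with that of $m_0$. So all these points are positive and $\pi$ is defined at each of them. A cycle in the component would be a periodic orbit, so the component is a tree. This proves the claim.

Subdivide the edges of $\Theta$, keeping the test on each piece and reversing pieces where necessary, so that there are no loops and every $\delta$ is $(0,0)$, $(1,0)$ or $(0,1)$. This only subdivides $\mathcal C$.

\emph{Step 3: the network.} The places are the vertices of $\Theta$, the edges of $\Theta$, and two counters $C_1,C_2$. There is a starting move with $K=T=\{q_*\}$. For each edge $e$ and each endpoint $s$ of $e$, there is a move $(s,e)$. Its set $T$ consists of $s$, $e$ and the counters that $e$ does not test. Its set $K$ consists of $s$ and $e$, together with $C_i$ if $s$ is the terminal vertex of $e$ and $\delta(e)$ is the $i$-th unit vector.

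Let $B$ be torsion-free and let $1\ne\beta\in B$. We represent the vertices of the barycentric subdivision $\mathcal C'$ of $\mathcal C$ by states of the network. The configuration $(s,c)$ is represented by content $\beta$ at $s$ and $\beta^{c_i}$ at $C_i$. The midpoint of an edge over $e$ with initial configuration $(s,c)$ is represented by content $\beta^{-1}$ at $e$ and $\beta^{c_i}$ at $C_i$. All other places are empty.

In such a state, the unblocked moves $(s,e)$ correspond bijectively to the edges of $\mathcal C'$ at the given vertex. Exactly one of the places $s,e$ is non-empty, and the multiplier that empties it leads to the state at the other end of that edge. The starting move is unblocked only at $(q_*,0,0)$.

If $\mathcal C$ is not a tree, then $\mathcal C'$ contains a non-trivial closed path without backtracking based at $(q_*,0,0)$. Follow it with $B=\BZ$, and use the starting move before and after it. This gives a closed run.

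Conversely, consider a closed run over $B$. After a move $(s,e)$, at least one of the places $s,e$ must be empty. Otherwise the run could neither end nor continue, since no other move has both places in its set $T$. Hence the first move is the starting move, with some multiplier $\beta$. By induction, the following moves traverse a path in $\mathcal C'$ without backtracking. None of the states on this path is empty, so the starting move is used again. At that moment the path has returned to $(q_*,0,0)$, and so $\mathcal C$ is not a tree.
\end{proof}

\section{Realising a Network by Cancellation}\label{sec:real}

Fix a network with moves $1,\dots,n$. Put $Y_j=\{a_j,b_j\}$ and $Y=Y_1\cup\dots\cup Y_n$, and let $E$ be the free group on $\{x\}\cup Y$. We shall construct a partially commutative group $\GG_0$, a subgroup $\BS$ generated by some of its generators, and a homomorphism $\varphi\colon E\to\GG_0$. The subgroup $\varphi^{-1}(\BS)$ will detect closed runs.

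\subsection{Subgroups of a free group}

The normal closure $F$ of $x$ in $E$ is free on the elements $x^g$, $g\in F(Y)$. We call these elements \emph{symbols}, and the \emph{reduced form} of an element of $F$ always refers to this basis. For $y\in Y$, let $d_y$ be the endomorphism of $E$ that deletes $y$. It maps symbols to symbols.

Let $L_j$ be the set of elements $a_j^kb_j^m$ and $b_j^ma_j^k$, where $k,m\in\BZ$. If $km\ne0$, we say that the first has \emph{order $0$} and the second has \emph{order $1$}. If $km=0$, the element has no order. Let $L_j^\epsilon$ consist of the members of $L_j$ that do not have order $1-\epsilon$. For $\omega\in\{0,1\}^j$ put
\[
W_j=L_1\cdots L_j,\qquad W_\omega=L_1^{\omega_1}\cdots L_j^{\omega_j},
\]
with $W_0=\{1\}$. Let $F_j$ and $F_\omega$ be generated by the symbols $x^g$ with $g\in W_j$ and $g\in W_\omega$, respectively. Note that $F_j$ is the free product of the subgroups $F_{j-1}^h$, $h\in L_j$.

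We call the elements of $W_n$ \emph{admissible}. The order of $g=g_1\cdots g_n$, or of $x^g$, \emph{at $i$} is the order of $g_i\in L_i$. An element of $W_j$ has \emph{type $\omega$} if it has order $\omega_i$ at every $i\le j$.

Let $C\le F_{j-1}$, and let $M$ be one of $L_j$, $L_j^0$, $L_j^1$. For $m\in\BZ$, consider the subgroup generated by those $C^h$ with $h\in M$ in which the exponent of $b_j$ is $m$. Let $N_m(C,M)$ be the kernel of $d_{a_j}$ on this subgroup. Put
\[
N(C,M)=\langle N_m(C,M):m\in\BZ\rangle,\qquad D(C,M)=N(C,M)\cap\ker d_{b_j}.
\]
The group $N(C,M)$ is the free product of the $N_m(C,M)$.

\begin{lemma}\label{lem:pair}\
\begin{enumerate}
\item $D(C,L_j)$ is generated by $D(C,L_j^0)$ and $D(C,L_j^1)$.
\item The normal form in $\ast_h C^h$ of a non-trivial element of $D(C,L_j^\epsilon)$ has a syllable for which $h$ has order $\epsilon$.
\item Let $\tau$ be the endomorphism of $\ast_{h\in L_j^0}C^h$ that sends $c^{b_j^m}$ to $c$ for $c\in C$, and fixes $C^{a_j^kb_j^m}$ pointwise for $k\ne0$. Then $\tau$ is injective on $N(C,L_j^0)$.
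\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $j$ from $a_j$, $b_j$ and $L_j$.

(1) If $d$ is a retraction of a group onto a subgroup $G_0$, then $\ker d$ is generated by the $G_0$-conjugates of the elements $u\,d(u)^{-1}$, where $u$ runs over any generating set. Apply this to $d_a$, with $G_0=C^{b^m}$. It shows that $N_m(C,L)$ is generated by $N_m(C,L^0)$ and $N_m(C,L^1)$. Next, $d_b$ retracts $N(C,L)$ onto $N_0(C,L)=N_0(C,L^0)=N_0(C,L^1)$. A second application, with $u$ running over the subgroups $N_m(C,L^\epsilon)$, gives the claim.

(2) Let $u\in D(C,L^\epsilon)$ have no such syllable. For $m\ne0$, a syllable of $u$ in $N_m(C,L^\epsilon)$ then lies in $C^{b^m}$, on which $d_a$ is injective. So there are no such syllables, and $u\in N_0(C,L^\epsilon)$. Hence $u=d_b(u)=1$.

(3) The map $\tau$ sends $\ast_kC^{a^kb^m}$ isomorphically onto $G_m=C\ast(\ast_{k\ne0}C^{a^kb^m})$. The groups $G_m$ generate their free product amalgamated over $C$. The image of $N_m(C,L^0)$ meets $C$ trivially, because $N_m(C,L^0)$ meets $C^{b^m}$ trivially. The normal form theorem for amalgamated products now gives the claim.
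\end{proof}

Define subgroups $A_\omega\le F_\omega$ by induction on the length of $\omega$:
\[
A_\emptyset=\langle x\rangle,\qquad A_{\omega\epsilon}=D(A_\omega,L_j^\epsilon)\quad\text{for }\omega\in\{0,1\}^{j-1}.
\]
Let $A=A_{0\dots0}$, with $n$ zeros. Let $\theta$ be the endomorphism of $F_n$ that replaces $b_j^ma_j^k$ by $a_j^kb_j^m$ in the exponent of every symbol, for all $j$. For $I\subseteq\{1,\dots,n\}$, let $\tau_I$ be the endomorphism of $F_{0\dots0}$ that deletes $b_j$ from the exponent $g$ of a symbol whenever $j\in I$ and $a_j$ does not occur in $g$.

\begin{lemma}\label{lem:A}
Let $\omega\in\{0,1\}^j$.
\begin{enumerate}
\item $A_\omega$ is killed by $d_y$ for every $y\in Y_1\cup\dots\cup Y_j$.
\item The reduced form of every non-trivial element of $A_\omega$ contains a symbol of type $\omega$.
\item If $j=n$, then $\theta$ maps $A_\omega$ isomorphically onto $A$.
\item Every $\tau_I$ is injective on $A$.
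\end{enumerate}
\end{lemma}
\begin{proof}
All four statements are proved by induction on the number of pairs. Statement (1) follows from the definition, and (2) follows from Lemma \ref{lem:pair}(2). For (3), note that $\theta$ is a bijection from the symbols of $F_\omega$ to those of $F_{0\dots0}$, and that it commutes with the deletions.

For (4), let $A'$ be the subgroup indexed by $j-1$ zeros. Suppose that the part of $\tau_I$ acting on the first $j-1$ pairs is injective on $A'$, with image $C$. This part is then injective on $\ast_hA'^h$, and it maps $N(A',L_j^0)$ into $N(C,L_j^0)$. The part acting on the $j$-th pair is either the identity or the map $\tau$ of Lemma \ref{lem:pair}(3).
\end{proof}

\begin{lemma}\label{lem:survive}
Let $1\ne\gamma_i\in A_{\omega^i}^{h_i}$ for $i=1,\dots,r$. Here $\omega^i\in\{0,1\}^j$, and either all $h_i$ lie in $L_{j+1}$ or all $h_i$ are trivial. Suppose that consecutive pairs $(\omega^i,h_i)$ are distinct. Then for each $i$ the reduced form of $\gamma_1\cdots\gamma_r$ contains a symbol $x^{gh_i}$, with $g$ of type $\omega^i$, such that the initial segment preceding it lies in $\gamma_1\cdots\gamma_{i-1}F_{\omega^i}^{h_i}$.
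\end{lemma}
\begin{proof}
Call a symbol principal if it has an order at each of $1,\dots,j$. By Lemma \ref{lem:A}(2), every $\gamma_i$ contains a principal symbol. Each principal symbol of $\gamma_i$ determines the pair $(\omega^i,h_i)$. So the cancellation between $\gamma_i$ and $\gamma_{i+1}$ stops before it reaches a principal symbol of either, and all principal symbols survive.
\end{proof}

\subsection{The graph}

The move $v$ will correspond to the vector $e_v\in\{0,1\}^n$ whose only non-zero coordinate is the $v$-th. For $\omega\in\{0,1\}^n$, let $\pi_\omega$ be the element of type $\omega$ in which every letter has exponent $1$.

We describe $\GG_0$ by its non-commutation graph $\Delta_0$. Every vertex has a \emph{label} in $\{x\}\cup Y$, and some vertices are declared \emph{forbidden}. The vertices labelled $x$ are called \emph{centres}.

An \emph{arm} at a centre $z$ spelling $y_1\cdots y_r$ is a path $z,t_1,\dots,t_r$, where the $t_i$ are new vertices labelled $y_i$. A \emph{bridge} from $z$ spelling $y_1\cdots y_r$ is a path $z,t_1,\dots,t_r,x_0$ of the same kind, where $x_0$ is the centre introduced in ($\Delta$1) below. The graph consists of the following parts, and it has no other edges.

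\begin{itemize}
\item[($\Delta$1)] The \emph{spine}: a centre $x_0$ and a vertex $\bar y$ labelled $y$ for each $y\in Y$, all pairwise linked.
\item[($\Delta$2)] For each $j$, two forbidden vertices $a_j^*,b_j^*$ labelled $a_j,b_j$. They are linked to each other and to all $\bar y$ with $y\in Y_k$, $k>j$.
\item[($\Delta$3)] Arms at $x_0$ spelling $a_jb_ja_j$ and $b_ja_jb_j$ for each $j$, and spelling $\pi_\omega$ for each $\omega\notin\{e_1,\dots,e_n\}$. The last vertex of each of these arms is forbidden.
\item[($\Delta$4)] For each $j$ and each $y\in Y_j$, a forbidden centre $x_y$, linked to all $\bar y'$ with $y'\in Y_k$, $k>j$. For each $i<j$ there are two bridges from $x_y$, spelling $a_ib_ia_ib_i$ and $b_ia_ib_ia_i$. In addition, there is a bridge from $x_{a_j}$ spelling $b_j$, and an arm at $x_{b_j}$ spelling $a_j$.
\item[($\Delta$5)] For each place $p$, a forbidden centre $x_p$. For each move $v$ it carries
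\begin{itemize}
\item two arms, spelling $a_v$ and $b_v$, if $p\in K_v$;
\item one arm, spelling $a_vb_v$, if $p\in T_v\setminus K_v$;
\item one bridge, spelling $a_vb_va_vb_v$, if $p\notin T_v$.
\end{itemize}
\end{itemize}

Vertices with the same label commute. Let $\varphi\colon E\to\GG_0$ send each letter to the product of all the vertices with that label. Let $\BS$ be the subgroup generated by the vertices that are not forbidden.

For a centre $z$ and $g\in F(Y)$, write $z[g]=z^{\varphi(g)}$. Then $\varphi(x^g)=\prod_z z[g]$. Let $s_z\colon F\to\GG_0$ be the homomorphism $x^g\mapsto z[g]$. We abbreviate $s_{x_0},s_{x_y},s_{x_p}$ to $s_0,s_y,s_p$. By Lemma \ref{lem:kernel}, the distinct elements $z[g]$ form a free basis of the image of $s_z$.

Suppose that $g$ is admissible. Each letter then occupies at most one syllable of $g$, so $\varphi(g)$ is geodesic as written, and Lemma \ref{lem:visible} computes $z[g]$. Along an arm or a bridge, the vertices visible from an end are those of the longest initial part whose labels occur in $g$ in that order. In particular, at most two vertices of a bridge of length four are visible from either end. The vertices $a_j^*,b_j^*$ are never visible from a centre. The element $z[g]$ determines the visible vertices and their exponents. If no vertex of the spine is visible from $z$, then these data in turn determine $z[g]$.

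\begin{lemma}\label{lem:values}\
\begin{enumerate}
\item If $g\in W_{e_v}$, then $x_0[g]\in\BS$. If $g\in W_n$ has type $\omega\notin\{e_1,\dots,e_n\}$, then $x_0[g]\notin\BS$.
\item Let $y\in Y_j$ and $g,g'\in W_j$. Then $x_y[g]=x_y[g']$ if and only if $d_y(g)=d_y(g')$.
\item If $p\in K_v$, then $s_p=s_p\theta$ on $F_{e_v}$, and $s_p$ is injective on $A$.
\item If $p\notin K_v$ and the admissible element $g$ does not have order $0$ at $v$, then $x_p[g]$ involves no vertex labelled $b_v$. In particular, $s_p(A_{e_v})=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The last vertex of an arm spelling $a_jb_ja_j$ or $b_ja_jb_j$ is invisible. The last vertex of the arm spelling $\pi_\omega$ is visible exactly when $g$ has type $\omega$.

(2) No vertex of the spine is visible from $x_y$. For $i<j$, the two bridges record the exponents of $a_i$ and $b_i$ and the order at $i$. The remaining arm or bridge records the exponent of the member of $Y_j$ other than $y$.

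(3) An element of $W_{e_v}$ can have order $1$ only at $v$, and there the two arms of $x_p$ record just the exponents. This gives the first claim. Now let $g\in W_{0\dots0}$ and $I=\{j:p\notin K_j\}$. For $j\notin I$, the element $x_p[g]$ records the exponents of $a_j$ and $b_j$. For $j\in I$ it records the exponent of $a_j$, and it records that of $b_j$ only if $a_j$ occurs. So on $F_{0\dots0}$ the map $s_p$ is $\tau_I$ followed by an injective renaming of the basis. Apply Lemma \ref{lem:A}(4).

(4) The only vertex labelled $b_v$ that could be visible from $x_p$ is the second vertex of a path spelling $a_vb_v$, and that requires order $0$ at $v$. Hence $s_p=s_pd_{b_v}$ on $F_{e_v}$, and Lemma \ref{lem:A}(1) applies.
\end{proof}

\begin{lemma}\label{lem:block}
Let $g,g'$ be admissible. The elements $z[g]$ and $x_0[g']$ do not commute in each of the following cases:
\begin{enumerate}
\item $z=x_y$ with $y\in Y_j$, and $g_{j+1}\cdots g_n\ne g'_{j+1}\cdots g'_n$;
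\item $z=x_{a_j}$, and $b_j$ has different exponents in $g$ and $g'$;
\item some bridge from $z$ spells $yy'yy'$, where $y$ occurs before $y'$ in $g$, and $y'$ occurs before $y$ in $g'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), retract onto $z$, $x_0$ and the vertices of the spine linked to $z$. In case (2), retract onto $z$, $x_0$ and the bridge spelling $b_j$. Each time the retract is the free product of $\langle z,x_0\rangle\cong\BZ^2$ and a free group. The two images are non-trivial and lie in different conjugates of $\BZ^2$, so they do not commute.

In case (3), retract onto the bridge $z,t_1,\dots,t_4,x_0$. The images involve exactly the generators $z,t_1,t_2$ and $x_0,t_4,t_3$, respectively, and $t_2$ is linked to $t_3$.
\end{proof}

\begin{lemma}\label{lem:commute}\
\begin{enumerate}
\item Let $\omega\in\{0,1\}^j$ and $g,g'\in W_\omega$. Let $z,z'$ be distinct centres, neither of the form $x_y$ with $y\in Y_i$, $i<j$. Then $z[g]$ and $z'[g']$ commute, unless $\{z,z'\}=\{x_0,x_{a_j}\}$ and $b_j$ has different exponents in $g$ and $g'$.
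\item Let $g,g'$ be admissible. Then $x_p[g]$ commutes with $x_{p'}[g']$ for $p'\ne p$. It also commutes with $x_0[g']$ if $g'\in W_{e_v}$ and $p\in T_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vertices of the spine that occur in $\varphi(g)$ or $\varphi(g')$ are linked to no centre under consideration except $x_0$. The two middle vertices of a bridge of length four cannot both be visible, one in $z[g]$ and the other in $z'[g']$, since $g$ and $g'$ have no opposite orders. So the two elements involve disjoint and mutually unlinked sets of generators, with one exception: the vertex $t$ of the bridge from $x_{a_j}$ that spells $b_j$, when $\{z,z'\}=\{x_0,x_{a_j}\}$. This vertex is linked only to these two centres. If its exponents in the two elements agree, it is removed by a simultaneous conjugation.

(2) The argument is the same. The bridges from $x_p$ belong to moves $j\ne v$. At such $j$ the element $g'$ does not have order $1$, so at most one vertex of the bridge is visible from $x_0$.
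\end{proof}

\subsection{From runs to words}

\begin{prop}\label{prop:runword}
If the network has a closed run over $\BZ$, then $\varphi^{-1}(\BS)\ne1$.
\end{prop}
\begin{proof}
Define $\beta_\omega$ by induction. Put $\beta_\emptyset=x$, and for $\omega\in\{0,1\}^{j-1}$ put
\[
\beta_{\omega\epsilon}=\Big(\beta_\omega\,(\beta_\omega^{a_j})^{-1}\Big)\Big(\beta_\omega^{h}\,(\beta_\omega^{b_j})^{-1}\Big),
\]
where $h=a_jb_j$ if $\epsilon=0$, and $h=b_ja_j$ if $\epsilon=1$. In each of the two large brackets the exponent of $b_j$ is constant. Each of them is killed by $d_{a_j}$, and their product is killed by $d_{b_j}$. Hence $1\ne\beta_\omega\in A_\omega$ for all $\omega$. For $\omega$ of length $n$, the element $\beta=\theta(\beta_\omega)$ does not depend on $\omega$.

Let $X_j$ be the set of centres other than the $x_y$ with $y\in Y_1\cup\dots\cup Y_j$. We claim that
\[
\varphi(\beta_\omega)=\prod_{z\in X_j}s_z(\beta_\omega)\qquad\text{for }\omega\in\{0,1\}^j .
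\]
This is clear for $j=0$. Assume it for $j-1$. Conjugating, we get $\varphi(\beta_\omega^g)=\prod_{z\in X_{j-1}}s_z(\beta_\omega^g)$ for $\omega\in\{0,1\}^{j-1}$ and $g\in L_j$. By Lemma \ref{lem:commute}(1), within each large bracket we may collect the terms according to their centres. The term of $x_{a_j}$ is then trivial, by Lemma \ref{lem:values}(2). The remaining terms may be collected across both brackets, and the term of $x_{b_j}$ is trivial for the same reason. This proves the claim.

By Lemma \ref{lem:values}, it follows that
\[
\varphi(\beta_{e_v})=\sigma_v\prod_{p\in K_v}\kappa_p,\qquad\text{where }\sigma_v=s_0(\beta_{e_v})\in\BS\text{ and }\kappa_p=s_p(\beta).
\]
By Lemma \ref{lem:commute}(2), the $\kappa_p$ commute with each other, and $\kappa_p$ commutes with $\sigma_v$ whenever $p\in T_v$.

Now let $(v_1,k_1),\dots,(v_l,k_l)$ be a closed run over $\BZ$, and put $w=\prod_i\beta_{e_{v_i}}^{k_i}$. Then $w\ne1$ by Lemma \ref{lem:survive}. In $\varphi(w)$, collect the powers of the $\kappa_p$ by moving them to the right. When they reach $\sigma_{v_i}^{k_i}$, the accumulated exponent of $\kappa_p$ is the content of $p$ before the $i$-th step. This content is zero unless $p\in T_{v_i}$, so the powers can pass. At the end all the exponents are zero. Hence $\varphi(w)=\prod_i\sigma_{v_i}^{k_i}\in\BS$.
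\end{proof}

\subsection{From words to runs}

Throughout this subsection, $w\in E$ is a non-trivial element with $\varphi(w)\in\BS$. Note that every retraction onto a set of generators maps $\BS$ into itself.

\begin{lemma}\label{lem:adm}
The element $w$ lies in $F$, and $\varphi(w)=s_0(w)$. For every symbol $x^g$ in the reduced form of $w$, the element $g$ is admissible and $x_0[g]\in\BS$.
\end{lemma}
\begin{proof}
For each $j$, let $Z_j$ consist of $a_j^*$, $b_j^*$ and all $\bar y$ with $y\in Y_k$, $k>j$. These vertices are pairwise linked, so they generate a copy of $F(Y_j\cup\dots\cup Y_n)$.

Let $w'\in F(Y)$ be obtained from $w$ by deleting $x$. Then $\varphi(w')\in\BS$. Suppose that $w'\ne1$, and let $j$ be least such that a letter of $Y_j$ occurs in $w'$. The retraction onto $Z_j$ maps $\varphi(w')$ to a copy of $w'$, which contains a forbidden vertex. This is impossible, so $w\in F$.

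Killing the forbidden centres fixes $\varphi(w)$, and so $\varphi(w)=s_0(w)$. Let $\rho$ be the retraction onto $\BS$. The spine generates a copy of $E$ and lies in $\BS$. Hence both $x^g\mapsto x_0[g]$ and $x^g\mapsto\rho(x_0[g])$ map the symbols injectively into the free basis of conjugates of $x_0$ given by Lemma \ref{lem:kernel}. Comparing reduced forms in the equality $s_0(w)=\rho(s_0(w))$, we find that $x_0[g]\in\BS$ for every symbol $x^g$ of $w$.

Fix such a $g$, written as a reduced word. Suppose that a letter of some $Y_j$ occurs in $g$ after a letter of some $Y_k$ with $k>j$, and take $j$ least. The letters of $Y_1\cup\dots\cup Y_{j-1}$ then form an initial segment of $g$. The retraction onto $Z_j\cup\{x_0\}$ maps $\varphi(g)$ to a copy of the rest of $g$. This copy is geodesic, and $a_j^*$ or $b_j^*$ is visible in it from $x_0$. By Lemma \ref{lem:visible}, this contradicts $x_0[g]\in\BS$. So $g=g_1\cdots g_n$ with $g_j\in F(Y_j)$.

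Finally, suppose that $g_j$ has at least three syllables. Say that they include powers of $a_j,b_j,a_j$ in this order; the other case is symmetric. Retract onto the arm $x_0,t_1,t_2,t_3$ spelling $a_jb_ja_j$. The image of $\varphi(g)$ is obtained from $g_j$ by substituting $t_1t_3$ for $a_j$ and $t_2$ for $b_j$. It is geodesic, and the forbidden vertex $t_3$ is visible in it. This is again a contradiction, so $g$ is admissible.
\end{proof}

We may now apply Lemma \ref{lem:cut} with $z_0=x_0$. It gives the following statement for every centre $z\ne x_0$.

\begin{itemize}
\item[($*$)] We have $s_z(w)=1$. If $w'$ is an initial segment of the reduced form of $w$, and $x^g$ is the last symbol of $w'$ or the first symbol after it, then every basis element in the reduced form of $s_z(w')$ commutes with $x_0[g]$.
\end{itemize}

\begin{lemma}\label{lem:decomp}
The element $w$ lies in the subgroup generated by the $A_\omega$, $\omega\in\{0,1\}^n$.
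\end{lemma}
\begin{proof}
A \emph{$j$-segment} is a maximal subword of the reduced form of $w$ along which the part $g_{j+1}\cdots g_n$ of the exponents is constant. If this constant is $h$, the segment equals $u^h$ with $u\in F_j$. We prove by induction on $j$ that $u$ lies in the subgroup generated by the $A_\omega$, $\omega\in\{0,1\}^j$. For $j=0$ this is clear, and the case $j=n$ is the lemma.

Let $j\ge1$ and $y\in Y_j$. By ($*$) and Lemma \ref{lem:block}(1), the map $s_y$ kills every initial segment of $w$ that ends at a boundary between $j$-segments. So, after conjugating by $\varphi(h)^{-1}$, statement ($*$) holds for $z=x_y$ with $u$ in place of $w$. By Lemma \ref{lem:values}(2), the restriction of $s_y$ to $F_j$ is $d_y$ followed by an injective renaming of the basis. Using Lemma \ref{lem:block}(2) and (3), we obtain the following for every initial segment $u'$ of the reduced form of $u$.
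\begin{itemize}
\item[(a)] $d_{a_j}(u)=d_{b_j}(u)=1$.
\item[(b)] If the exponent of $b_j$ changes at the end of $u'$, then $d_{a_j}(u')=1$.
\item[(c)] If a symbol adjacent to the end of $u'$ has order $\epsilon$ at some $i<j$, then neither $d_{a_j}(u')$ nor $d_{b_j}(u')$ contains a symbol of order $1-\epsilon$ at $i$.
\end{itemize}

Apply the induction hypothesis to the $(j-1)$-segments that make up $u^h$. This gives $u=\gamma_1\cdots\gamma_r$, where $1\ne\gamma_k\in A_{\omega^k}^{h_k}$, $\omega^k\in\{0,1\}^{j-1}$, $h_k\in L_j$, and consecutive pairs $(\omega^k,h_k)$ are distinct. Put $u_k=\gamma_1\cdots\gamma_k$. If $h_k\ne h_{k+1}$, then $u_k$ is an initial segment of the reduced form of $u$.

Suppose that $\omega^k$ and $\omega^{k+1}$ differ in the coordinate $i$. We claim that $d_y(u_k)=1$ for both $y\in Y_j$. By Lemma \ref{lem:survive}, some initial segment of $u$ lies in $u_kF_{\omega^k}^{h_k}$ and is followed by a symbol of order $\omega^k_i$ at $i$. No element of $d_y(F_{\omega^k}^{h_k})$ contains a symbol of the opposite order at $i$. So, by (c), neither does $d_y(u_k)$. The same argument for $\gamma_{k+1}$ excludes the other order. Thus no symbol of $d_y(u_k)$ has an order at $i$. But $d_y(u_k)$ is a product of elements of the subgroups $A_\omega^{g}$, with $\omega\in\{0,1\}^{j-1}$ and $g\in L_j$. By Lemma \ref{lem:survive}, such a product contains a symbol with an order at $i$ unless it is trivial. The claim follows.

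Now cut the product $\gamma_1\cdots\gamma_r$ wherever $\omega^k$ changes. By the claim and (a), each piece is killed by $d_{b_j}$. By the claim, (a) and (b), each piece is a product of elements that have constant exponent of $b_j$ and are killed by $d_{a_j}$. Hence each piece lies in $D(A_\omega,L_j)$ for some $\omega$. By Lemma \ref{lem:pair}(1), this group is generated by $A_{\omega0}$ and $A_{\omega1}$.
\end{proof}

\begin{prop}\label{prop:wordrun}
If $\varphi^{-1}(\BS)\ne1$, then the network has a closed run over the free group $A$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:decomp}, we have $w=\gamma_1\cdots\gamma_l$, where $1\ne\gamma_i\in A_{\omega^i}$ and consecutive $\omega^i$ are distinct. By Lemma \ref{lem:survive}, the reduced form of $w$ contains a symbol of type $\omega^i$. So Lemmas \ref{lem:adm} and \ref{lem:values}(1) give $\omega^i=e_{v_i}$ for some move $v_i$.

Put $\beta_i=\theta(\gamma_i)$, a non-trivial element of $A$. We check that the sequence $(v_i,\beta_i)$ is a closed run. Let $p$ be a place. If $p$ lies in no set $K_v$, it is always empty. Otherwise, by Lemma \ref{lem:values}(3) and (4), the element $s_p(\gamma_1\cdots\gamma_i)$ is the image of the content of $p$ after $i$ steps under an injective homomorphism. Since $s_p(w)=1$, every place is empty at the end.

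Let $v=v_i$ and $p\notin T_v$. By Lemma \ref{lem:survive}, some initial segment $\gamma_1\cdots\gamma_{i-1}u$ of $w$, with $u\in F_{e_v}$, is followed by a symbol of order $1$ at $v$. There is a bridge from $x_p$ spelling $a_vb_va_vb_v$. So, by ($*$) and Lemma \ref{lem:block}(3), the element $s_p(\gamma_1\cdots\gamma_{i-1}u)$ is a word in elements $x_p[g]$ for which $g$ does not have order $0$ at $v$. The same is true of $s_p(u)$. By Lemma \ref{lem:values}(4), the element $s_p(\gamma_1\cdots\gamma_{i-1})$ is therefore unchanged when all vertices labelled $b_v$ are killed. Hence
\[
s_p(\gamma_1\cdots\gamma_{i-1})=s_p\big(d_{b_v}(\gamma_1\cdots\gamma_{i-1})\big)=1,
\]
by Lemma \ref{lem:A}(1). So $p$ is empty before the $i$-th step.
\end{proof}

\section{Rigidity}\label{sec:rig}

We keep $E$, $\GG_0$, $\BS$ and $\varphi$, and we write $\mathcal A=\{x\}\cup Y$. In this section we describe groups by their commutation graphs, so \emph{adjacent} generators commute.

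\subsection{The frame}

Let $k=|\Delta_0|+1$ and $\mu=2|\mathcal A|+1$. Choose $M>2^{\mu+4}k$ with $M\equiv1\pmod{k+1}$. The \emph{frame} $R$ is the graph on $\BZ/M$ in which distinct vertices are adjacent when their cyclic distance is at most $k$.

We \emph{mark} the vertices $2^{i+2}k$ for $1\le i\le\mu$. Any two of them are at cyclic distance at least $8k$. An unordered pair of distinct marked vertices is determined by its distance, and also by its sum modulo $M$. Name the marked vertices $c_0$ and $c_y,c'_y$, where $y\in\mathcal A$.

The graph $\Lambda$ is obtained from $R$ by adding the letters $y\in\mathcal A$, and joining $y$ to $c_y$ and $c'_y$. The graph $\Gamma$ is obtained from the disjoint union of $R$ and the commutation graph of $\GG_0$ by adding the following edges:
\begin{itemize}
\item $c_y$ and $c'_y$ are joined to all vertices labelled $y$;
\item $c_0$ is joined to all vertices of $\Delta_0$ that are not forbidden.
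\end{itemize}
Put $\HH=\GG(\Lambda)$ and $\GG=\GG(\Gamma)$. Both groups are non-abelian and directly indecomposable. Extend $\varphi$ to a homomorphism $\HH\to\GG$ that is the identity on $R$.

\begin{prop}\label{prop:inj}
If $E\cap\varphi^{-1}(\BS)=1$, then $\varphi\colon\HH\to\GG$ is injective.
\end{prop}
\begin{proof}
Let $\HH_1$ and $\GG_1$ be generated by all the generators of $\HH$ and $\GG$, respectively, other than $c_0$. Killing the vertices of $\Delta_0$ outside the spine defines a left inverse of $\varphi\colon\HH_1\to\GG_1$. So this restriction is injective.

Let $L$ be the set of neighbours of $c_0$ in $R$. It contains no marked vertex. The groups $\HH$ and $\GG$ are HNN-extensions of $\HH_1$ and $\GG_1$, in which the stable letter $c_0$ centralises $\langle L\rangle$ and $\langle L\rangle\ast\BS$, respectively. By Britton's Lemma, it suffices to show that $h\in\HH_1$ and $\varphi(h)\in\langle L\rangle\ast\BS$ imply $h\in\langle L\rangle$.

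Applying the left inverse, we get $h\in\langle L\rangle\ast E$. This free product is mapped into $\langle L\rangle\ast\GG_0$, injectively on each factor. So every syllable of $h$ that lies in $E$ is mapped into $\BS$. By assumption there is no such syllable.
\end{proof}

\subsection{Homomorphisms that preserve non-commutation}

The Cayley graph of $\GG$ is the $1$-skeleton of a CAT(0) cube complex. We use the following standard properties of it, see \cite{Hag,Wise}.
\begin{itemize}
\item A left coset of a subgroup generated by vertices of $\Gamma$ spans a convex subcomplex.
\item The edges dual to a hyperplane correspond to one generator $t$, and they lie in one left coset of $\langle\st(t)\rangle$.
\item A shortest path between disjoint convex subcomplexes crosses only hyperplanes that separate them.
\item Finitely many pairwise intersecting convex subcomplexes have a common vertex.
\end{itemize}

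\begin{lemma}\label{lem:rigid}
Let $\psi\colon\HH\to\GG$ be a homomorphism. Suppose that $\psi(y)\ne1$ for all $y\in\mathcal A$, and that $\psi([r,s])\ne1$ for all distinct non-adjacent $r,s\in R$. Then, after composing $\psi$ with an inner automorphism, $\psi(r)$ is a non-trivial power of $r$ for every $r\in R$. Moreover, for $y\in\mathcal A$, the element $\psi(y)$ is then a product of powers of the vertices labelled $y$.
\end{lemma}
\begin{proof}
A clique of $\Gamma$ that meets $\Delta_0$ contains at most one vertex of $R$, so it has at most $k$ vertices. Hence the largest cliques of $\Gamma$ are the intervals $I_j=\{j,\dots,j+k\}$ of $R$.

\emph{Step 1: each $\psi(r)$, $r\in R$, has one factor.} Fix $j$, and let $j\le i\le j+k$. The vertex $i+k+1$ is adjacent to $i+1,\dots,j+k$, but not to $i$. By Corollary \ref{cor:factors}, $\psi(i)$ has a factor $Z_i$ that does not commute with $\psi(i+k+1)$. So $Z_i$ is not a factor of any of $\psi(i+1),\dots,\psi(j+k)$.

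The $k+1$ factors $Z_i$ are thus distinct, and they commute pairwise. By Corollary \ref{cor:factors}, the elements $\psi(j),\dots,\psi(j+k)$ have no other factors. Hence $Z_{j+k}$ is the only factor of $\psi(j+k)$. Since $j$ is arbitrary, every $\psi(r)$ has one factor, and adjacent vertices give distinct factors.

\emph{Step 2: supports.} Choose a vertex $f(r)$ in the support of the factor of $\psi(r)$. By Corollary \ref{cor:factors}, $f$ sends adjacent vertices to distinct adjacent vertices. So it maps each $I_j$ bijectively onto some $I_{\sigma(j)}$. Since $I_j$ and $I_{j+1}$ share $k$ vertices, the increment $\sigma(j+1)-\sigma(j)$ is $0$ or $\pm1$. The sum of the $M$ increments is therefore $0$ or $\pm M$.

Suppose that the sum is $0$. Then $\sigma$ lifts to a function $\tilde\sigma\colon\BZ/M\to\BZ$ with the same increments. For $r\in I_j$, lift $f(r)$ to the integer interval $[\tilde\sigma(j),\tilde\sigma(j)+k]$. This lift does not depend on $j$, because $M>k+1$. Reducing it modulo $k+1$ gives a colouring of $R$ by $k+1$ colours that is injective on every $I_j$. Then $r$ and $r+k+1$ always have the same colour. As $k+1$ is invertible modulo $M$, the colouring is constant, which is absurd.

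So the increments are all $1$ or all $-1$. Since $\{r\}=I_{r-k}\cap I_r$, the map $f$ is a rotation or a reflection of $R$. Two such symmetries cannot differ at exactly one vertex, so there was no choice in the definition of $f$. Hence $\psi(r)$ is conjugate to a non-trivial power of $f(r)$.

\emph{Step 3: a common conjugator.} For $r\in R$, let $\hat r$ be the conjugate of $r$ of which $\psi(f^{-1}(r))$ is a power. Put $P_r=\{g:grg^{-1}=\hat r\}$. This is a left coset of $\langle\st(r)\rangle$.

If $r$ and $s$ are adjacent, then $P_r$ meets $P_s$. Indeed, we may assume that $\hat r=r$. Then $\hat s\in\langle\st(r)\rangle$, and the retraction onto $\st(r)$ shows that $\hat s$ is conjugate to $s$ inside $\langle\st(r)\rangle=P_r$.

Suppose that two of the sets $P_r$ are disjoint. They are separated by a hyperplane $\mathfrak h$, corresponding to a generator $t$. Let $U$ be the set of $r\in R$ such that $\mathfrak h$ crosses $P_r$. Then $U\subseteq\st(t)$. For adjacent $r,s\notin U$, the sets $P_r$ and $P_s$ lie on the same side of $\mathfrak h$. So $R\setminus U$ is disconnected.

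If $t\notin R$, then $U$ consists of marked vertices, and these do not disconnect $R$. So $t\in R$ and $U\subseteq\{t-k,\dots,t+k\}$. The complement of this interval is connected, and every vertex of the interval other than $t$ has a neighbour in the complement. It follows that $t\notin U$, and that all neighbours of $t$ in $R$ belong to $U$.

Let $P'$ be the coset of $\langle\st(t)\rangle$ that contains the edges dual to $\mathfrak h$. It is different from $P_t$, because $t\notin U$. Each of $P_{t-k}$ and $P_{t+k}$ meets both $P_t$ and $P'$. Hence every hyperplane separating $P_t$ from $P'$ crosses both $P_{t-k}$ and $P_{t+k}$. Its generator thus lies in $\st(t-k)\cap\st(t+k)$. This set is $\{t\}$, because $t-k$ and $t+k$ are not both marked. So a shortest path from $P_t$ to $P'$ is labelled by a power of $t$, which gives $P'=P_t$, a contradiction.

Therefore the sets $P_r$ have a common point. After a conjugation, $\psi(r)$ is a non-trivial power of $f(r)$ for every $r\in R$.

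\emph{Step 4: the letters.} For $y\in\mathcal A$, the non-trivial element $\psi(y)$ lies in the subgroup generated by $\st(f(c_y))\cap\st(f(c'_y))$. The vertices $f(c_y)$ and $f(c'_y)$ are too far apart for this set to meet $R$, so both are marked. Their distance equals that of $c_y$ and $c'_y$, and so $f$ preserves the pair $\{c_y,c'_y\}$.

A non-trivial symmetry that preserves this pair is the reflection $r\mapsto c_y+c'_y-r$. These reflections are different for different $y$, so $f$ is the identity. Finally, $\st(c_y)\cap\st(c'_y)$ is the set of vertices labelled $y$, and these vertices commute.
\end{proof}

\begin{prop}\label{prop:notsep}
If $E\cap\varphi^{-1}(\BS)\ne1$, then some non-trivial element of $\HH$ is killed by every homomorphism $\HH\to\GG$.
\end{prop}
\begin{proof}
Take $1\ne w\in E$ with $\varphi(w)\in\BS$. Let $\mathcal F\subset\HH$ consist of the letters of $\mathcal A$, the commutators of distinct non-adjacent vertices of $R$, and $[w,c_0]$. All these elements are non-trivial; the last one is so because $\mathcal A\cup\{c_0\}$ is a basis of a free subgroup.

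Suppose that $\psi\colon\HH\to\GG$ kills no element of $\mathcal F$, and normalise $\psi$ as in Lemma \ref{lem:rigid}. Every vertex of $\Delta_0$ has exactly one label. Hence $\psi=\eta\varphi$ on $E$, where $\eta$ is an endomorphism of $\GG_0$ that raises each generator to a power. Since $\eta(\BS)\le\BS$, we get $\psi(w)\in\BS$. So $\psi(w)$ commutes with $\psi(c_0)\in\langle c_0\rangle$, and $\psi$ kills $[w,c_0]$, a contradiction. Thus every homomorphism $\HH\to\GG$ kills some element of $\mathcal F$.

By Theorem \ref{thm:CK}, $\HH$ is a domain. So any two non-trivial normal subgroups of $\HH$ have a non-trivial commutator, which lies in both. By induction, the normal closures of the elements of $\mathcal F$ have a non-trivial element in common. This element is killed by every homomorphism to $\GG$.
\end{proof}

\section{Applications to Universal Theories and Algebraic Geometry}\label{sec:app}

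\begin{theorem}\label{thm:main}
There is an algorithm which, given a Turing machine with its input, constructs non-abelian directly indecomposable partially commutative groups $\GG$ and $\HH$ with the following properties.
\begin{enumerate}
\item If the machine does not halt, then $\GG\ast\HH$ is $\GG$-discriminated by $\GG$. In particular, these two groups are universally equivalent.
\item If the machine halts, then some quasi-identity holds in $\GG$ and fails in $\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Construct the network of Proposition \ref{prop:net}, then the graph $\Delta_0$, and then the graphs $\Gamma$ and $\Lambda$. Each step is effective.

Suppose that the machine does not halt. Then there is no closed run over the torsion-free group $A$. By Propositions \ref{prop:wordrun} and \ref{prop:inj}, the homomorphism $\varphi\colon\HH\to\GG$ is injective. Therefore $\GG\ast\HH$ is isomorphic, by a map fixing $\GG$, to the subgroup $\GG\ast\varphi(\HH)^t$ of $\GG\ast\langle t\rangle$. Now apply Theorem \ref{thm:CK}.

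Suppose that the machine halts. By Propositions \ref{prop:net}, \ref{prop:runword} and \ref{prop:notsep}, some non-trivial element of $\HH$ is killed by every homomorphism to $\GG$. Write this element as a word $u(X)$ in the generators of $\HH$, and let $\Sigma(X)=1$ be the defining relations of $\HH$. Then the quasi-identity $\forall X\,(\Sigma(X)=1\to u(X)=1)$ holds in $\GG$ and fails in $\HH$.
\end{proof}

\begin{cor}\label{cor:univ}
The set of pairs of finite graphs that define universally equivalent partially commutative groups is $\Pi^0_1$-complete, and so is not recursive. The same is true of the set of pairs that define groups with the same quasi-identities.
\end{cor}
\begin{proof}
The group $\GG\ast\HH$ is partially commutative, and it contains $\HH$. By Theorem \ref{thm:main}, the pair $(\GG,\GG\ast\HH)$ belongs to either of the two sets if and only if the machine does not halt. So both sets are $\Pi^0_1$-hard.

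The procedure of \cite{DM} decides, from a graph and a universal sentence, whether the sentence holds in the corresponding group. One can therefore search for a universal sentence, or a quasi-identity, that distinguishes two given groups. So the complements of both sets are recursively enumerable.
\end{proof}

\begin{cor}
There is no recursive function $f$ such that any two partially commutative groups on at most $r$ generators that are not universally equivalent are distinguished by a universal sentence of length at most $f(r)$.
\end{cor}
\begin{proof}
Otherwise, universal equivalence could be decided by applying \cite{DM} to finitely many sentences.
\end{proof}

Recall that the \emph{radical} of a system $\Sigma\subset\GG\ast F(X)$ consists of all the elements that vanish on every solution of $\Sigma=1$ in $\GG$. It always contains the normal closure $\ncl(\Sigma)$.

\begin{cor}
None of the following questions can be decided by an algorithm.
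\begin{enumerate}
\item Given partially commutative groups $\GG$ and $\HH$, is $\HH$ discriminated by $\GG$? Is it separated by $\GG$?
\item Given a partially commutative group $\GG$ and a finite system $\Sigma$ of equations of the form $[x_i,x_j]=1$, is the radical of $\Sigma$ equal to $\ncl(\Sigma)$?
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from Theorem \ref{thm:main}. For (2), let $\Sigma$ be the set of defining relations of $\HH$. Then $(\GG\ast F(X))/\ncl(\Sigma)=\GG\ast\HH$. The radical equals $\ncl(\Sigma)$ precisely when this group is $\GG$-separated by $\GG$. By Theorem \ref{thm:main}, this happens if and only if the machine does not halt.
\end{proof}

\begin{rem}
In our construction, both the group $\GG$ and its dimension depend on the machine. We do not know whether universal equivalence to a fixed partially commutative group can be undecidable. Nor do we know whether the decidability result of \cite{CR} extends from dimension $2$ to every fixed dimension.
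\end{rem}

\end{document}
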